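\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\def\SG{{\mathfrak S}}
\def\SFE{\mathfrak{SF}}
\def\maj{\operatorname{maj}}
\def\inv{\operatorname{inv}}
\def\tot{\operatorname{tot}}
\def\Des{\operatorname{Des}}
\def\DC{\operatorname{DC}}
\def\GC{\operatorname{GC}}
\def\LC{\operatorname{LC}}
\def\Rec{\operatorname{Rec}}
\def\pat{31\!-\!2}
\def\eps{\varepsilon}
\def\m#1{\underline{\mathbf{#1}}}

\title[Move-to-front and multistatistics on permutations]
{Move-to-front and an equivalence of multistatistics on permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bijections, statistics, permutations, subexcedent functions,
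move-to-front}

\begin{document}

\begin{abstract}
We give a short bijective proof of the equidistribution of two triples
of statistics on permutations, conjectured by Novelli, Thibon, and
Williams and first proved by Nunge. We observe that their statistic
$\LC$ records which entries of a list are touched by the move-to-front
rule. A single algorithm on this list then replaces the chain of four
bijections of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Bases of the algebra of noncommutative symmetric functions~\cite{NCSF}
are indexed by compositions, and the coefficients relating two of them
often count permutations. One instance comes from the analogues of the
monomial and fundamental bases due to Tevlin~\cite{Tev}. Hivert,
Novelli, Tevlin, and Thibon~\cite{HNTT} showed that the expansion of a
ribbon in the latter basis counts permutations according to their recoil
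composition $\Rec$ and their Genocchi composition $\GC$.

The statistic $\GC$ also occurs in the partially asymmetric simple
exclusion process. By~\cite{CW,SW}, the stationary probability of a
state is proportional to the sum of $q^{\tot(\sigma)}$ over the
permutations $\sigma$ with a given $\GC$, where $\tot$ counts $\pat$
patterns. Novelli, Thibon, and Williams~\cite{NTW} constructed a
$q$-analogue of the above expansion by algebraic means. Its coefficients
count Lehmer codes, or subexcedent functions, according to another
triple, $(\DC,\LC,\inv-\maj(\overline{\LC}))$. They conjectured that
this triple is distributed like $(\Rec,\GC,\tot)$.

The conjecture was settled by Nunge~\cite{Nun}, whose proof is the only
one we know of. It composes four bijections: the Fran\c con--Viennot
encoding by weighted Dyck paths, an involution on these paths, a
bijection with weighted decreasing subexcedent functions, and a sorting
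algorithm. Most of the work concerns the sorting, since one has to
locate the last exchange in order to undo it, and to check case by case
that an exchange preserves the statistics.

In this paper we prove the same theorem with no paths and no sorting.
We read a subexcedent function as a sequence of instructions of the form
``move the entry in position $x$ of a list to the front''. Then $\LC$ is
given by the set of entries that get moved. To produce a subexcedent
function with a prescribed $\LC$, we can therefore mark these entries in
advance and move only marked ones. A permutation supplies the necessary
choices: its descent tops say which entries to mark, its $\pat$ patterns
which one to move, and its descent bottoms when to erase a mark.

On the side of permutations we use, as Nunge does, the encoding of
Fran\c con and Viennot~\cite{FV}, together with his description of the
recoils in this encoding. Both are reproved below. The move-to-front
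rule is classical, notably in data compression~\cite{Rya,BSTW}. Our
contribution is its link with $\LC$ and the marking algorithm.

Section~\ref{secBackground} contains the definitions and the facts we
need about permutations. Section~\ref{secMTF} interprets $\LC$ on lists.
In Section~\ref{secBij} we describe the bijection and follow the three
statistics through it, and in Section~\ref{secMain} we deduce the
theorem.

\section{Notations and background}
\label{secBackground}

\subsection{The two triples of statistics}

Fix $n\geq1$ and write $[n]=\{1,\dots,n\}$. A composition
$I=(i_1,\dots,i_r)$ of $n$ is determined by its \emph{descent set}
\[
  \Des(I)=\{i_1,\ i_1+i_2,\ \dots,\ i_1+\dots+i_{r-1}\}\subseteq[n-1].
\]
The sum of the elements of this set is $\maj(I)$. The mirror image
$\overline I=(i_r,\dots,i_1)$ has descent set $\{n-s\mid s\in\Des(I)\}$.

Let $\sigma=\sigma_1\cdots\sigma_n\in\SG_n$. A \emph{descent} of
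$\sigma$ is a factor $\sigma_j\sigma_{j+1}$ with $\sigma_j>\sigma_{j+1}$.
Its \emph{top} is $\sigma_j$ and its \emph{bottom} is $\sigma_{j+1}$. We
write $T$ and $B$ for the sets of descent tops and descent bottoms, so
that $|T|=|B|$, $1\notin T$, and $n\notin B$. For $k\in[n]$, set
$\eps_k=1$ if $k\in B$ and $\eps_k=0$ otherwise. Let $w_k$ be the number
of descents that lie to the left of the letter $k$ and satisfy
$\text{bottom}<k<\text{top}$. The first triple is the following.
\begin{itemize}
\item A \emph{recoil} is a value $k\in[n-1]$ such that $k+1$ lies to the
  left of $k$, and $\Rec(\sigma)$ is the composition of $n$ whose
  descent set consists of the recoils.
\item $\GC(\sigma)$ is the composition of $n$ with descent set
  $\{d-1\mid d\in T\}$.
\item $\tot(\sigma)=w_1+\dots+w_n$ is the number of $\pat$ patterns.
\end{itemize}
We borrow the running example $\tau=528713649$ of~\cite{Nun}. It has
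$T=\{5,6,7,8\}$, $B=\{1,2,4,7\}$, and $w=002201000$, and its triple is
$\Rec(\tau)=(1,3,2,1,2)$, $\GC(\tau)=(4,1,1,1,2)$, $\tot(\tau)=5$.

Let $\SFE_n$ be the set of \emph{subexcedent functions}, the $n!$ integer
words $u=u_1\cdots u_n$ with $0\leq u_k\leq n-k$ for all $k$. The second
triple is built from the following statistics.
\begin{itemize}
\item $\DC(u)$ is the composition of $n$ with descent set
  $\{k\mid u_k>u_{k+1}\}$.
\item Starting from $S=\emptyset$, read $u_n,\dots,u_1$ in this order.
  Whenever the letter $x$ being read satisfies $x>|S|$, add to $S$ the
  $(x-|S|)$-th smallest element of $[n]\setminus S$. Call the final set
  $S(u)$. Then $\LC(u)$ is the mirror image of the composition of $n$
  with descent set $S(u)$.
\item $\inv(u)=u_1+\dots+u_n$.
\end{itemize}
In particular,
\begin{equation}
  \label{eqLC}
  \Des(\LC(u))=\{n-s\mid s\in S(u)\},\qquad
  \maj\bigl(\overline{\LC(u)}\bigr)=\sum_{s\in S(u)}s.
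\end{equation}
For example, $u=315503200$ has $\DC(u)=(1,3,2,1,2)$, $S(u)=\{2,3,4,5\}$,
$\LC(u)=(4,1,1,1,2)$, and $\inv(u)-\maj(\overline{\LC(u)})=19-14=5$.

\subsection{The Fran\c con--Viennot encoding}

Parts (a) and (c) of the next lemma go back to~\cite{FV}, in the version
of~\cite{Cor}. Part (b) is from~\cite[Section~3.1]{Nun}; see
also~\cite{CF}.

\begin{lemma}
\label{lemFV}
Let $\sigma\in\SG_n$.
\begin{itemize}
\item[(a)] The triple $(T,B,w)$ determines $\sigma$.
\item[(b)] A value $k\in[n-1]$ is a recoil if and only if
  $w_{k+1}<w_k+\eps_k$.
\item[(c)] For $k\in[n]$, we have
  $w_k\leq|\{b\in B\mid b<k\}|-|\{d\in T\mid d\leq k\}|$.
\end{itemize}
\end{lemma}

\begin{proof}
Append the letter $n+1$ to $\sigma$, which creates no descent. Let
$\sigma^{(k)}$ be obtained from this word by replacing each maximal
factor of letters $\geq k$ by a symbol $\circ$. Thus
$\sigma^{(1)}=\circ$ and $\sigma^{(n+1)}=\sigma\,\circ$.

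Let $k\in[n]$. The descents counted by $w_k$ are exactly those whose top
ends one of the maximal factors preceding the factor that contains $k$.
So $k$ lies in the $(w_k+1)$-st $\circ$ of $\sigma^{(k)}$. To obtain
$\sigma^{(k+1)}$, one replaces this $\circ$ by $k$, preceded by a
$\circ$ if $k\in B$ and followed by a $\circ$ if $k\notin T$. This
proves (a). It also shows that $\sigma^{(k+1)}$ has $w_k+\eps_k$ symbols
$\circ$ to the left of $k$. For $k<n$, the letter $k+1$ lies in the
$(w_{k+1}+1)$-st $\circ$ of $\sigma^{(k+1)}$, and (b) follows.

Finally, a descent with top $\leq k$ has bottom $<k$. Hence the
right-hand side of (c) counts all descents with
$\text{bottom}<k<\text{top}$, and $w_k$ counts some of them.
\end{proof}

\section{Subexcedent functions to moves in a list}
\label{secMTF}

A \emph{list} is an arrangement of the entries $0,1,\dots,n-1$. Its
positions are numbered $0,1,\dots,n-1$ from left to right, and position
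$0$ is the \emph{front}. To \emph{move} the entry in position $x$ is to
take it out and reinsert it at the front, so that the $x$ entries before
it shift one place to the right. When $x=0$ the list does not change,
but the front entry still counts as moved.

\begin{lemma}
\label{lemMTF}
Let $u\in\SFE_n$. Start from the list $(0,1,\dots,n-1)$ and, for
$k=n,\dots,1$, move the entry currently in position $u_k$. Then the set
of entries moved at least once is $\{0\}\cup S(u)$.
\end{lemma}

\begin{proof}
Compute $S$ while performing the moves. We claim that after each move
the entries moved so far are those of $\{0\}\cup S$, that they fill
positions $0,\dots,|S|$, and that the other entries follow in increasing
order. This holds after the first move, as $u_n=0$. After that, a letter
$x\leq|S|$ moves an entry that has already been moved, and leaves $S$
unchanged. A letter $x>|S|$ moves the $(x-|S|)$-th smallest of the other
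entries, which is the element added to $S$. In both cases the claim
persists.
\end{proof}

\section{Permutations to subexcedent functions}
\label{secBij}

\subsection{Description of the bijection $\theta$}

We now let entries carry marks, which travel with them when they change
position.

\begin{algorithm}
\label{algo}
Let $\sigma\in\SG_n$. In the list $(0,1,\dots,n-1)$, mark $0$ and the
entries $n+1-d$ for $d\in T$. For $k=n,\dots,1$, perform \emph{step $k$}:
\begin{itemize}
\item[(i)] if $k\in B$, erase the mark of the front entry;
\item[(ii)] let $u_k$ be the position of the $(w_k+1)$-st marked entry
  from the left, and move this entry to the front.
\end{itemize}
Set $\theta(\sigma)=u_1\cdots u_n$.
\end{algorithm}

Let $L_k$ denote the list, with its marks, between operations (i) and
(ii) of step $k$. Since $n\notin B$, the list $L_n$ is the initial one.
For example, the following table, in which marked entries are
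underlined, shows that $\theta(\tau)=315503200$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cc|ccccccccc|c}
k&\eps_k&w_k&\multicolumn{9}{c|}{L_k}&u_k\\ \hline
9&0&0&\m0&1&\m2&\m3&\m4&\m5&6&7&8&0\\
8&0&0&\m0&1&\m2&\m3&\m4&\m5&6&7&8&0\\
7&1&0&0&1&\m2&\m3&\m4&\m5&6&7&8&2\\
6&0&1&\m2&0&1&\m3&\m4&\m5&6&7&8&3\\
5&0&0&\m3&\m2&0&1&\m4&\m5&6&7&8&0\\
4&1&2&3&\m2&0&1&\m4&\m5&6&7&8&5\\
3&0&2&\m5&3&\m2&0&1&\m4&6&7&8&5\\
2&1&0&4&\m5&3&\m2&0&1&6&7&8&1\\
1&1&0&5&4&3&\m2&0&1&6&7&8&3
\end{array}
\]

\begin{lemma}
\label{lemMarks}
Every step of Algorithm~\ref{algo} can be carried out, and
$\theta(\sigma)\in\SFE_n$. Moreover, an entry is marked in $L_k$ if and
only if it is moved at one of the steps $k,k-1,\dots,1$.
\end{lemma}

\begin{proof}
Assume that the steps $j>k$ have been carried out, with $u_j\leq n-j$.
Whenever (i) applies, the front entry is the one moved at the preceding
step, so it is marked and exactly one mark disappears. As $|T|=|B|$, the
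number of marks in $L_k$ is
\begin{equation}
  \label{eqMarks}
  1+|T|-|\{b\in B\mid b\geq k\}|=1+|\{b\in B\mid b<k\}|.
\end{equation}
The positions greater than $n-k$ have not been affected so far, so the
marked entries there are the $n+1-d$ with $d\in T$ and $d\leq k$. By
Lemma~\ref{lemFV}(c), this leaves at least $w_k+1$ marks in positions
$0,\dots,n-k$. Thus (ii) can be carried out and $u_k\leq n-k$. The first
assertion follows by decreasing induction on $k$.

Only marked entries are moved, and marks are never added. So an entry
moved at a step $j\leq k$ is marked in $L_k$. Conversely, consider an
entry marked in $L_k$. If it loses its mark at a step $j<k$, it was
moved at step $j+1\leq k$. Otherwise it is marked in $L_1$, which has a
single mark by~\eqref{eqMarks}, so it is moved at step $1$.
\end{proof}

\begin{proposition}
\label{propBij}
The map $\theta:\SG_n\to\SFE_n$ is a bijection.
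\end{proposition}

\begin{proof}
The word $u=\theta(\sigma)$ determines the successive arrangements of
the list and the entry moved at each step. By Lemma~\ref{lemMarks}, it
therefore determines the marks of every $L_k$. Now $T$ is given by the
marks of $L_n$, the set $B$ consists of the $k<n$ such that $L_k$ has
fewer marks than $L_{k+1}$, and $w_k$ is the number of marks before
position $u_k$ in $L_k$. By Lemma~\ref{lemFV}(a), $\theta$ is injective.
Both sets have $n!$ elements.
\end{proof}

\subsection{The statistics through $\theta$}

\begin{proposition}
\label{propStats}
Let $\sigma\in\SG_n$ and $u=\theta(\sigma)$. Then
\begin{itemize}
\item $\LC(u)=\GC(\sigma)$;
\item $\DC(u)=\Rec(\sigma)$;
\item $\inv(u)-\maj\bigl(\overline{\LC(u)}\bigr)=\tot(\sigma)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lemMarks}, the entries that get moved are those marked in
$L_n$. So $S(u)=\{n+1-d\mid d\in T\}$ by Lemma~\ref{lemMTF}, and the
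first point follows from~\eqref{eqLC}.

Let $k<n$. Positions $0,\dots,u_{k+1}$ of $L_{k+1}$ hold $w_{k+1}+1$
marks. To pass to $L_k$, we permute the entries in these positions and
erase $\eps_k$ of their marks, which leaves $w_{k+1}+1-\eps_k$. Since
$u_k$ is the position of the $(w_k+1)$-st mark of $L_k$,
\[
  u_k>u_{k+1}\iff w_k+1>w_{k+1}+1-\eps_k.
\]
This is the condition of Lemma~\ref{lemFV}(b), whence the second point.

For the third point, follow the sum of the positions of the marked
entries. It starts at $\sum_{s\in S(u)}s$. It ends at $0$, because after
step $1$ only the front entry is marked. Operation (i) acts in position
$0$ and does not change the sum. Operation (ii) of step $k$ sends one
mark from position $u_k$ to position $0$ and shifts $w_k$ marks one
place to the right, so it lowers the sum by $u_k-w_k$. Hence
\[
  \sum_{s\in S(u)}s=\sum_{k=1}^n(u_k-w_k)=\inv(u)-\tot(\sigma),
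\]
and we conclude with~\eqref{eqLC}.
\end{proof}

\section{Main result}
\label{secMain}

\subsection{The equidistribution}

We obtain Conjecture~6.2 of~\cite{NTW}, in the form in which it is
stated as Theorem~5.1 of~\cite{Nun}.

\begin{theorem}
For all compositions $I$ and $J$ of $n$,
\[
  \sum_{\substack{u\in\SFE_n\\ \DC(u)=I\\ \LC(u)=J}}
  q^{\inv(u)-\maj(\overline J)}
  =\sum_{\substack{\sigma\in\SG_n\\ \Rec(\sigma)=I\\ \GC(\sigma)=J}}
  q^{\tot(\sigma)}.
\]
\end{theorem}

\begin{proof}
By Propositions~\ref{propBij} and~\ref{propStats}, $\theta$ is a
bijection from the index set on the right onto the index set on the
left, and it matches the exponents.
\end{proof}

\subsection{A further property of $\theta$}

The refinement given in~\cite[Section~5.2]{Nun} can also be read from
the algorithm. A \emph{left-to-right maximum} of $\sigma$ is a letter
with no larger letter to its left.

\begin{proposition}
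Let $u=\theta(\sigma)$. Then $k$ is a left-to-right maximum of $\sigma$
if and only if $u_k=0$.
\end{proposition}

\begin{proof}
The front entry of $L_k$ is marked exactly when $\eps_k=0$, so $u_k=0$
if and only if $w_k+\eps_k=0$. By the proof of Lemma~\ref{lemFV}, this
means that no $\circ$ lies to the left of $k$ in $\sigma^{(k+1)}$, that
is, no larger letter lies to the left of $k$ in $\sigma$.
\end{proof}

\begin{remark}
Nunge's composite bijection sends $315503200$ to $\tau$, so $\theta$
undoes it on this example. We expect the two maps to be mutually inverse
in general, although we neither prove nor use this. What we claim as new
is the direct construction and its proof, and not the underlying
correspondence.
\end{remark}

\end{document}
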